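\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\title{Variational principles for dimension on Lyapunov regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a variational principle for the Hausdorff dimension of noncompact sets in products of conformal systems. It holds in every dimension, with arbitrary overlaps, under weak specification and without uniform contraction. It computes the dimension of sets of generic points and of joint Lyapunov and Birkhoff level sets. It also shows that the Das--Simmons dimension gap is carried by Lyapunov irregular points, and that no homogeneous self-affine set has a dimension gap. These results follow from an inequality for the effective dimension of individual points. Without the product structure the principle fails: for every finite $r$ and every $d\ge3$, arbitrarily small $C^r$ perturbations of a suitable linear map of $\T^d$ have repellers with constant Lyapunov exponents and a dimension gap close to $d-2$.
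\end{abstract}

\tableofcontents

\section{Introduction}

A basic question in the dimension theory of dynamical systems is whether invariant measures detect the Hausdorff dimension of dynamically defined sets. For conformal repellers they do. For non-conformal repellers the question was open for a long time \cite{GP}, until Das and Simmons \cite{DS} found a diagonal self-affine set in $\R^3$ whose dimension is strictly larger than the supremum of the dimensions of its invariant measures. Their construction uses orbits along which the contraction rates oscillate forever. This leaves open whether such oscillation is the only obstruction. The answer matters for multifractal analysis, because a Lyapunov level set contains no such orbits.

Dinowitz \cite{Din} proposed to study dimension problems in dynamics one point at a time, using Kolmogorov complexity and the point-to-set principle of Lutz and Lutz \cite{LL}. That paper treats conformal systems. Among its further goals it lists the non-conformal setting, an algorithmic form of the Ledrappier--Young formula, and variational principles for noncompact sets under weak specification.

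We address these problems together. For products of conformal systems, we bound the effective dimension of a point by the dimensions of ergodic measures close to its empirical measures. The only loss is a factor measuring how much the ratios of its Lyapunov exponents oscillate. In this class, then, oscillation is the only obstruction. We also show that general smooth repellers have a second obstruction, which occurs even when the exponents are constant.

\subsection{Product systems}

Let $\Sigma\subset\cA^\N$ be a subshift on a finite alphabet, with shift $\sigma$. Let $\cL_n$ be its set of words of length $n$, and let $[w]\subset\Sigma$ be the cylinder of a word $w$. We assume \emph{weak specification}: there is a function $g\colon\N\to\N$ with $g(n)=o(n)$ such that, for any words $w_0,w_1,\dots$ of $\Sigma$, there are words $u_i$ of length $g(|w_i|)$ with
\[
u_0w_0u_1w_1\cdots\in\Sigma .
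\]
Full shifts (with $g=0$) and mixing subshifts of finite type have this property. Birkhoff sums are written $S_n\varphi$, and logarithms are to base $2$.

\begin{definition}[Product system]\label{def:product}
Write $\R^d=V_1\times\dots\times V_k$, with the maximum of the norms on the factors. A \emph{product system} consists of a continuous map $\pi=(\pi_1,\dots,\pi_k)\colon\Sigma\to\R^d$, continuous functions $\varphi_1,\dots,\varphi_k\colon\Sigma\to\R$, and numbers $0\le e(n)=o(n)$, such that
\begin{equation}\label{eq:conf}
2^{-e(n)}|\pi_j\sigma^n\omega-\pi_j\sigma^n\omega'|
\le 2^{S_n\varphi_j(\omega)}|\pi_j\omega-\pi_j\omega'|
\le 2^{e(n)}|\pi_j\sigma^n\omega-\pi_j\sigma^n\omega'|
\end{equation}
for every $j$, whenever $\omega$ and $\omega'$ share their first $n$ symbols.
\end{definition}

No injectivity or separation is assumed, for $\pi$ or for any of its coordinates.

\begin{example}[Products of interval systems]
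Suppose that $f_a=f_{a,1}\times\dots\times f_{a,d}$ for $a\in\cA$, where the $f_{a,j}$ are $C^1$ self-maps of $[0,1]$ with nonvanishing derivative. Suppose that the images of the cube under compositions of length $n$ shrink uniformly as $n\to\infty$. Neutral fixed points are allowed. Let $\pi$ be the coding map and put $\varphi_j(\omega)=-\log|f'_{\omega_0,j}(\pi_j\sigma\omega)|$. The mean value theorem and uniform continuity of $\log|f'_{a,j}|$ give \eqref{eq:conf}.
\end{example}

\begin{example}[Commuting linear parts]\label{ex:commuting}
Let $f_a(x)=B_ax+b_a$, where the $B_a$ are commuting invertible contractions. Grouping joint generalized eigenspaces splits $\R^d$ into invariant subspaces $V_j$ on which all eigenvalues of $B_a$ have the same modulus $2^{-\varphi_j(a)}$. The positive and negative powers of $2^{\varphi_j(a)}B_a|_{V_j}$ grow at most polynomially. By commutativity, the coding map satisfies \eqref{eq:conf} with $e(n)=O(\log(n+2))$. This covers all diagonal self-affine sets. It also covers all \emph{homogeneous} self-affine sets, for which the $B_a$ are equal to a single matrix.
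\end{example}

\subsection{Main results}

Let $\cM$ be the space of $\sigma$-invariant probability measures, with the weak$^*$ topology. The Lyapunov exponents of $\mu\in\cM$ are $\chi_j(\mu)=\int\varphi_j\,d\mu$. Let $\cM_+$ be the open set of measures whose exponents are all positive. The dimension of a measure on $\R^d$ is the infimum of the Hausdorff dimensions of the Borel sets of positive measure. For $\mu\in\cM_+$ put
\[
D(\mu)=\inf_{\cU\ni\mu}\ \sup\{\dim\pi\nu \mid \nu\in\cU\text{ ergodic}\},
\]
where $\cU$ ranges over the neighborhoods of $\mu$. The \emph{dynamical dimension} is
\[
\dim_{\mathrm{dyn}}=\sup\{\dim\pi\nu\mid\nu\in\cM_+\text{ ergodic}\}.
\]

Write $\cE_n(\omega)=\frac1n\sum_{i<n}\delta_{\sigma^i\omega}$, and let $V(\omega)$ be the set of limit points of this sequence. Call $\omega$ \emph{regular} if $V(\omega)\subset\cM_+$ and each ratio $S_n\varphi_i(\omega)/S_n\varphi_j(\omega)$ converges. Every point whose Lyapunov exponents exist and are positive is regular. Let $\cR$ be the set of regular points, and for $\cK\subset\cM_+$ put
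\[
\cR(\cK)=\{\omega\in\cR\mid V(\omega)\subset\cK\}.
\]
Thus $\cR(\{\mu\})$ is the set $G_\mu$ of generic points of $\mu$.

\begin{thmalpha}[Variational principle on regular sets]\label{thm:A}
For every product system and every nonempty $\cK\subset\cM_+$,
\[
\dim_H\pi\cR(\cK)=\sup_{\mu\in\cK}D(\mu).
\]
In particular $\dim_H\pi G_\mu=D(\mu)$ for every $\mu\in\cM_+$, ergodic or not.
\end{thmalpha}

Our second result collects the consequences for multifractal analysis and for the dimension gap.

\begin{thmalpha}[Level sets and dimension gaps]\label{thm:B}
Every product system has the following properties.
\begin{enumerate}
\item[(i)] Let $\Psi\colon\Sigma\to\R^m$ be continuous, with first $k$ components $\varphi_1,\dots,\varphi_k$. Suppose that $\alpha_1,\dots,\alpha_k>0$ and that $L(\alpha)=\{\omega\mid\frac1nS_n\Psi(\omega)\to\alpha\}$ is nonempty. Then
\[
\dim_H\pi L(\alpha)=\lim_{\varepsilon\to0}\ \sup\Bigl\{\dim\pi\nu\Bigm|\nu\text{ ergodic},\ \Bigl|\int\Psi\,d\nu-\alpha\Bigr|<\varepsilon\Bigr\}.
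\]
\item[(ii)] The regular set satisfies $\dim_H\pi\cR=\dim_{\mathrm{dyn}}$.
\item[(iii)] If $\cM_+=\cM$, then
\[
\dim_{\mathrm{dyn}}\le\dim_H\pi\Sigma\le\lambda_*\dim_{\mathrm{dyn}},
\qquad\text{where }
\lambda_*=\inf_{\theta\in(0,\infty)^k}\ \max_{\mu\in\cM}\ \max_{i,j}\frac{\chi_i(\mu)/\theta_i}{\chi_j(\mu)/\theta_j}.
\]
In particular, the Hausdorff dimension of every homogeneous self-affine set in $\R^d$ equals its dynamical dimension.
\item[(iv)] If $Z$ and $Z'$ are sets of the form $\pi\cR(\cK)$, with $\cK\ne\emptyset$, for two product systems, then
\[
\dim_H(Z\times Z')=\dim_HZ+\dim_HZ'.
\]
\end{enumerate}
\end{thmalpha}

The upper bounds come from a pointwise statement. For $\omega$ with $V(\omega)\subset\cM_+$, define its \emph{oscillation} by
\[
\lambda(\omega)=\inf_{\theta\in(0,\infty)^k}\ \limsup_{n\to\infty}\ \max_{i,j}\frac{S_n\varphi_i(\omega)/\theta_i}{S_n\varphi_j(\omega)/\theta_j}\in[1,\infty).
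\]
Regular points have $\lambda(\omega)=1$. We write $\dim^A$ for effective dimension relative to an oracle $A$, and $\dim^A_{\log}$ for its logarithmically averaged version. Both are defined in Section~\ref{sec:prelim}.

\begin{thmalpha}[Pointwise variational inequality]\label{thm:C}
For every product system there is an oracle $A_0$ such that, for every $A\ge_TA_0$ and every $\omega$ with $V(\omega)\subset\cM_+$,
\[
\dim^A(\pi\omega)\le\dim^A_{\log}(\pi\omega)\le\lambda(\omega)\sup_{\mu\in V(\omega)}D(\mu).
\]
\end{thmalpha}

Our last result shows that these theorems do not extend to all smooth repellers, even to those close to linear ones. A \emph{repeller} is a locally maximal compact invariant set of an expanding map.

\begin{thmalpha}[A dimension gap with constant exponents]\label{thm:D}
Let $d\ge3$ and $r\ge1$ be integers, and let $\varepsilon>0$. There are a diagonal linear expanding map $F_0$ of $\T^d$ and $C^r$ maps $F_\tau$, converging to $F_0$ in $C^r$ as $\tau\to0$, such that for all small $\tau>0$ the map $F_\tau$ has a repeller $\Lambda_\tau$ with the following properties.
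\begin{enumerate}
\item[(i)] The map $F_\tau|_{\Lambda_\tau}$ is conjugate to a full shift and has a dominated splitting into three conformal bundles. At every point of $\Lambda_\tau$ the Lyapunov exponents exist and equal those of $F_0$.
\item[(ii)] Some subset of $\Lambda_\tau$ of packing dimension less than $\varepsilon$ has full measure for every invariant probability measure on $\Lambda_\tau$.
\item[(iii)] The points of $\Lambda_\tau$ that are generic for a certain Bernoulli measure form a set of Hausdorff dimension greater than $d-2-\varepsilon$.
\end{enumerate}
\end{thmalpha}

The construction needs $r<\infty$. We do not decide whether the variational principle on regular sets holds for all $C^\infty$ repellers, or for all self-affine sets with noncommuting linear parts.

\subsection{Context and related work}

Kenyon and Peres \cite{KP} proved the variational principle for dimension on compact invariant sets of diagonal toral endomorphisms. Feng and Hu \cite[Theorem~2.15]{FH} proved it for homogeneous diagonal self-affine sets under an asymptotically weak separation condition. Theorem~\ref{thm:B}(iii) removes both the separation and the diagonal form. Luzia \cite{Luz} proved the principle for a class of nonlinear skew products in the plane. Theorem~\ref{thm:D} shows that it fails for nonlinear skew products in dimension three.

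The examples of Das and Simmons \cite{DS} are product systems. Hence the regularity assumption in Theorem~\ref{thm:A} cannot be dropped, and neither can the factor $\lambda(\omega)$ in Theorem~\ref{thm:C}. Their formula for the dimension of the whole attractor, and its random version by Barral and Brunet \cite{BB}, require separation of coordinate projections.

Birkhoff spectra were computed for Sierpi\'nski sponges by Barral and Feng \cite{BF} and for planar Lalley--Gatzouras repellers by Reeve \cite{Ree}. Recent work in higher dimensions includes that of B\'ar\'any and Mohammadpour \cite{BM} on Lyapunov spectra, and that of Rapaport \cite{Rap} on diagonal systems whose coordinates have no exact overlaps. Those results identify dimensions with explicit expected values under nondegeneracy hypotheses. Ours reduce the dimension of sets to the dimension of ergodic measures, with no such hypotheses. For entropy, the model for Theorem~\ref{thm:A} is the work of Pfister and Sullivan \cite{PS}.

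The proof adapts three known ideas. Averaging over scales goes back to McMullen \cite{McM} and to Kenyon and Peres \cite{KP}. Passing from one string to a nearly uniform set of strings is the method of Hammer, Romashchenko, Shen and Vereshchagin \cite{HRSV}. Iterating a configuration found at a single scale is the idea behind Falconer's implicit theorems \cite{Fal}. The expression that links these steps has the form of the Ledrappier--Young formula \cite{LY,FH}. Its entropies are replaced by the complexities of the \emph{positions} of cylinders, which is why overlaps cause no difficulty.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:pointwise} extracts finite sets of words from a single point, concatenates them, and proves Theorem~\ref{thm:C}. Section~\ref{sec:sets} derives Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:gap} proves Theorem~\ref{thm:D} and is independent of Sections~\ref{sec:pointwise} and~\ref{sec:sets}.

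\subsection{Notation}

\noindent\begin{tabular}{@{}p{0.25\textwidth}p{0.69\textwidth}@{}}
$\omega{\restriction}n$ & the first $n$ symbols of $\omega$\\
$\omega_w$ & a point of the cylinder $[w]$, fixed once and for all\\
$[x]_R$ & the half-open dyadic cube of side $2^{-\lfloor R\rfloor}$ containing $x$\\
$K^A(\cdot)$, $K^A(\cdot\mid\cdot)$ & prefix-free complexity and conditional complexity relative to $A$\\
$\Phi(\theta,\eta)$ & $\sum_{j=1}^k\eta_j(1/\theta_j-1/\theta_{j+1})$, where $\theta_1\le\dots\le\theta_k$ and $1/\theta_{k+1}=0$
\end{tabular}

\section{Preliminaries}\label{sec:prelim}

\subsection{Kolmogorov complexity and effective dimension}

We use three standard facts \cite{DH}, relative to any oracle $A$ and for strings of length $O(n)$.
\begin{enumerate}
\item[(K1)] $K^A(a,b)=K^A(a)+K^A(b\mid a)+O(\log n)$.
\item[(K2)] For each $a$, fewer than $2^{m+1}$ strings $b$ have $K^A(b\mid a)\le m$.
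\item[(K3)] If a finite set $W$ is enumerated by an $A$-program of length $O(\log n)$, then $K^A(w)\le\log|W|+O(\log n)$ for all $w\in W$.
\end{enumerate}
For $x\in\R^d$ put
\[
\dim^A(x)=\liminf_{R\to\infty}\frac{K^A([x]_R)}R,\qquad
\Dim^A(x)=\limsup_{R\to\infty}\frac{K^A([x]_R)}R,
\]
\[
\dim^A_{\log}(x)=\limsup_{T\to\infty}\frac1{\ln T}\int_1^T\frac{K^A([x]_R)}R\,\frac{dR}R .
\]
Then $\dim^A\le\dim^A_{\log}$. Subadditivity of complexity gives
\begin{equation}\label{eq:subadd}
\dim^A_{\log}(x,x')\le\dim^A_{\log}(x)+\dim^A_{\log}(x').
\end{equation}
The point-to-set principle \cite{LL} implies that, for every nonempty $E\subset\R^d$ and every oracle $A$,
\begin{equation}\label{eq:pts}
\dim_HE\le\sup_{x\in E}\dim^A(x),\qquad\dim_PE\le\sup_{x\in E}\Dim^A(x).
\end{equation}

Given a product system, let $A_0$ encode the sets $\cL_n$ and the cubes $[\pi_j\omega_w]_m$, for all $n,j,w$ and $m\in\N$. This is a countable amount of data. In Sections~\ref{sec:pointwise} and~\ref{sec:sets}, $A$ is any oracle computing $A_0$.

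\subsection{Two facts about measures}

Ergodic measures are dense in $\cM$, so the suprema defining $D(\mu)$ are over nonempty sets. Indeed, approximate $\mu$ by a finite convex combination of ergodic measures. Choose long typical words for these measures, with lengths in the corresponding proportions, and concatenate them cyclically using weak specification. The connecting words occupy a small proportion of the resulting sequence. Hence every ergodic measure on its orbit closure is close to $\mu$.

\begin{lemma}\label{lem:shift}
Every Borel probability measure $\rho$ on $\Sigma$ satisfies $\dim\pi\sigma\rho\le\dim\pi\rho$.
\end{lemma}

\begin{proof}
Let $E$ be Borel with $\pi\rho(E)>0$. Choose a symbol $a$ and a compact set $C\subset[a]\cap\pi^{-1}E$ with $\rho(C)>0$. By \eqref{eq:conf}, the map $\pi\omega\mapsto\pi\sigma\omega$, for $\omega\in C$, is well defined and Lipschitz. Its image has positive $\pi\sigma\rho$-measure and dimension at most $\dim_HE$.
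\end{proof}

\section{The pointwise variational inequality}\label{sec:pointwise}

\subsection{A Ledrappier--Young inequality for a single point}

A cube has the same precision in every factor, while a cylinder has a different precision in each. The first lemma compares the two kinds of description.

\begin{lemma}\label{lem:average}
Let $x=(x_1,\dots,x_k)\in V_1\times\dots\times V_k$ and $0<\theta_1\le\dots\le\theta_k$. Put
\[
H_j(u)=K^A\bigl([x_1]_{\theta_1u},\dots,[x_j]_{\theta_ju}\bigr),\qquad H(u)=(H_1(u),\dots,H_k(u)).
\]
Then
\[
\dim^A_{\log}(x)\le\limsup_{u\to\infty}\Phi\bigl(\theta,H(u)/u\bigr).
\]
\end{lemma}

\begin{proof}
Set $H_0=0$ and $\gamma_j(u)=(H_j(u)-H_{j-1}(u))/(\theta_ju)$. These functions are measurable, and they are bounded when $u$ is bounded away from zero. Summation by parts gives $\sum_j\gamma_j(u)=\Phi(\theta,H(u)/u)$.

For $i<j$ we have $\theta_iR/\theta_j\le R$. So $[x_i]_{\theta_iR/\theta_j}$ can be computed from $[x_i]_R$ and $O(\log R)$ further bits. Together with (K1), this gives
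\begin{align*}
K^A([x]_R)&\le\sum_jK^A\bigl([x_j]_R\bigm|([x_i]_R)_{i<j}\bigr)+O(\log R)\\
&\le\sum_jK^A\bigl([x_j]_R\bigm|([x_i]_{\theta_iR/\theta_j})_{i<j}\bigr)+O(\log R)
=R\sum_j\gamma_j(R/\theta_j)+O(\log R).
\end{align*}
Divide by $R$ and integrate against $dR/R$. The substitution $u=R/\theta_j$ preserves this measure and moves the endpoints by a bounded factor. Therefore
\[
\int_1^T\frac{K^A([x]_R)}R\,\frac{dR}R\le\int_1^T\sum_j\gamma_j(u)\,\frac{du}u+O(1).
\]
Dividing by $\ln T$ proves the lemma.
\end{proof}

\subsection{From a point to a set of words}

A \emph{type} consists of an ordering of the factors, which we use to label them, and of numbers
\[
0<\theta_1\le\dots\le\theta_k,\qquad\eta_1,\dots,\eta_k\ge0,\qquad\lambda\ge1 .
\]

\begin{definition}[Block]\label{def:block}
A nonempty set $W\subset\cL_n$ is a \emph{$\delta$-block} of type $(\theta,\eta,\lambda)$ and length $n$ if the following hold.
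\begin{enumerate}
\item[(a)] For all $j$, all $w\in W$ and all $\omega\in[w]$, we have $(\theta_j-\delta)n\le S_n\varphi_j(\omega)\le(\lambda\theta_j+\delta)n$.
\item[(b)] For each $j$, and all sets $E_l\subset V_l$ with $\diam E_l\le2^{-\theta_ln}$,
\[
\#\{w\in W\mid\pi_l\omega_w\in E_l\text{ for all }l\le j\}\le2^{-(\eta_j-\delta)n}|W|.
\]
\item[(c)] $g(n)+e(n)+1\le\delta n$.
\end{enumerate}
If $\cU$ is a set of probability measures on $\Sigma$, we say that $W$ \emph{has statistics in $\cU$} when $\cE_n(\omega)\in\cU$ for all $w\in W$ and $\omega\in[w]$.
\end{definition}

\begin{lemma}[Extraction]\label{lem:extract}
Suppose that $V(\omega)\subset\cM_+$ and $\lambda>\lambda(\omega)$. There are $\mu\in V(\omega)$ and a type $(\theta,\eta,\lambda)$ with
\[
\Phi(\theta,\eta)\ge\dim^A_{\log}(\pi\omega),\qquad
\theta_j\le\chi_j(\mu)\le\lambda\theta_j,\qquad\eta_j\le d\,\theta_k,
\]
and with the following property. For every $\delta>0$ and every neighborhood $\cU$ of $\mu$ among probability measures on $\Sigma$, there are arbitrarily long $\delta$-blocks of this type with statistics in $\cU$.
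\end{lemma}

\begin{proof}
\emph{Choice of the type.} Choose $\theta'\in(0,\infty)^k$ such that, with $c(n)=\min_jS_n\varphi_j(\omega)/\theta'_j$,
\[
\theta'_jc(n)\le S_n\varphi_j(\omega)\le\lambda\theta'_jc(n)
\]
for all $j$ and all large $n$. Order the factors so that $\theta'$ is nondecreasing. The sequence $c(n)$ has bounded increments. Since $V(\omega)$ is a compact subset of $\cM_+$, the ratio $c(n)/n$ is eventually bounded away from $0$ and $\infty$.

Apply Lemma~\ref{lem:average} to $x=\pi\omega$ and $\theta'$. Take a sequence of values $u\to\infty$ realizing the upper limit, and for each of them choose $n$ with $c(n)=u+O(1)$. Along a subsequence,
\[
u/n\to\kappa\in(0,\infty),\qquad H(u)/n\to\eta,\qquad\cE_n(\omega)\to\mu .
\]
All limits below are along this subsequence. Put $\theta=\kappa\theta'$. Then
\[
\Phi(\theta,\eta)=\lim\Phi(\theta',H(u)/u)\ge\dim^A_{\log}(x),
\]
and
\begin{equation}\label{eq:rates}
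\theta_jn-o(n)\le S_n\varphi_j(\omega)\le\lambda\theta_jn+o(n).
\end{equation}
This gives the bounds on $\chi_j(\mu)$. Counting cubes gives $\eta_j\le d\,\theta_k$.

For $w\in\cL_n$ put
\[
Q_j(w)=\bigl([\pi_1\omega_w]_{\theta_1n},\dots,[\pi_j\omega_w]_{\theta_jn}\bigr).
\]
With the oracle, $Q_j(w)$ is computable from $w$ and $O(\log n)$ bits that do not depend on $w$. Let $w^*=\omega{\restriction}n$. By \eqref{eq:conf} and \eqref{eq:rates}, we have $|x_l-\pi_l\omega_{w^*}|\le2^{-\theta_ln+o(n)}$. Also $\theta'_lu=\theta_ln+o(n)$. So the tuple of cubes defining $H_j(u)$ is determined by $Q_j(w^*)$ and $o(n)$ further bits. Hence
\begin{equation}\label{eq:cell}
K^A(Q_j(w^*))\ge\eta_jn-o(n).
\end{equation}

\emph{Choice of the words.} Fix $p\in\N$ and set $m_j=K^A(w^*\mid Q_j(w^*))$. Let $W$ consist of the words $w\in\cL_n$ such that
\begin{itemize}
\item each word of length $p$ occurs in $w$ exactly as often as in $w^*$, and
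\item $K^A(w\mid Q_j(w))\le m_j$ for all $j$.
\end{itemize}
This set contains $w^*$. It is enumerated by an $A$-program of length $O_p(\log n)$, which records $n$, the occurrence counts, and the integers $m_j$ and $\lfloor\theta_jn\rfloor$. By (K3), (K1) and \eqref{eq:cell}, for every $j$,
\[
\log|W|\ge K^A(w^*)-o(n)\ge K^A(Q_j(w^*))+m_j-o(n)\ge\eta_jn+m_j-o(n).
\]
By (K2), each fiber of $Q_j$ in $W$ has fewer than $2^{m_j+1}$ elements. The words counted in (b) lie in at most $2^d$ such fibers. So (b) holds for large $n$, and so does (c).

Finally, let $\psi$ be continuous, and let $v_p(\psi)$ be its largest oscillation on a cylinder of length $p$. For $w\in W$ and $\omega'\in[w]$, equality of the occurrence counts gives
\[
|S_n\psi(\omega')-S_n\psi(\omega)|\le n\,v_p(\psi)+2p\|\psi\|_\infty .
\]
Take $p$ large and then $n$ large. Then (a) follows from \eqref{eq:rates}, and $W$ has statistics in $\cU$.
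\end{proof}

\subsection{Concatenating blocks}

Let $W_i\subset\cL_{n_i}$, $i\ge0$, be nonempty sets. Let $Y$ be the set of all points
\[
u_0w_0u_1w_1\cdots\in\Sigma\qquad\text{with }|u_i|=g(n_i)\text{ and }w_i\in W_i .
\]
This set is compact. By weak specification it maps continuously onto $\prod_iW_i$. It therefore carries a probability measure under which the words $w_i$ are independent and uniformly distributed. We call any such measure a \emph{concatenation measure}. The connecting words $u_i$ may depend on all the $w_i$.

\begin{lemma}[Concatenation]\label{lem:concat}
For each type $(\theta,\eta,\lambda)$ there is a constant $C$ such that the following holds for all $\delta\in(0,1)$. Suppose that $n_i=o(n_0+\dots+n_{i-1})$ and that all but finitely many $W_i$ are $\delta$-blocks of this type. Then every concatenation measure $\rho$ satisfies
\[
\dim\pi\rho\ge\lambda^{-1}\Phi(\theta,\eta)-C\delta .
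\]
\end{lemma}

\begin{proof}
The constants in $O(\delta)$ depend only on the system and the type. Let $t_i$ be the position at which $w_i$ begins. Then $n_i=o(t_i)$. By (c), the connecting words occupy at most $\delta t_i+o(t_i)$ of the first $t_i$ positions. By (a), there are thus $\lambda'\ge\lambda$ with $\lambda'=\lambda+O(\delta)$, and an index $i_0$, such that
\begin{equation}\label{eq:prefix}
S_{t_i}\varphi_l(\omega)+e(t_i)+\theta_ln_i\le\lambda'\theta_lt_i
\qquad(\omega\in Y,\ i\ge i_0,\ 1\le l\le k).
\end{equation}
We may assume that $W_i$ is a $\delta$-block for all $i\ge i_0$.

Let $E\subset\R^d$ be a Borel set of diameter at most $2^{-R}$, with $R$ large, and let $Y_E=Y\cap\pi^{-1}E$. Put
\[
T_j=\frac R{\lambda'\theta_j}\quad(1\le j\le k),\qquad T_{k+1}=0 .
\]
We count the initial segments of points of $Y_E$, one word at a time.

Suppose that $i\ge i_0$ and $T_{j+1}<t_i\le T_j$, and fix the first $t_i$ symbols. Let $\omega,\omega'\in Y_E$ both have this prefix. For $l\le j$ we have $\lambda'\theta_lt_i\le R$, so \eqref{eq:conf} and \eqref{eq:prefix} give
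\[
|\pi_l\sigma^{t_i}\omega-\pi_l\sigma^{t_i}\omega'|\le2^{-R+S_{t_i}\varphi_l(\omega)+e(t_i)}\le2^{-\theta_ln_i}.
\]
If $w\in W_i$ is the next word of $\omega$, then \eqref{eq:conf}, (a) and (c) give
\[
|\pi_l\sigma^{t_i}\omega-\pi_l\omega_w|\le\diam(\pi\Sigma)\,2^{-(\theta_l-2\delta)n_i}.
\]
Consequently, as $w$ ranges over the possible next words, the points $\pi_l\omega_w$ lie in a union of $2^{O(\delta)n_i}$ sets of diameter $2^{-\theta_ln_i}$. Constant factors are absorbed here because $\delta n_i\ge1$. By (b), there are at most
\[
2^{-(\eta_j-O(\delta))n_i}|W_i|
\]
possible next words. The connecting word $u_i$ has at most $|\cA|^{\delta n_i}$ possible values.

Let $I$ be the last index with $t_I\le T_1$. Each initial segment $u_0w_0\cdots u_Iw_I$ has $\rho$-measure at most $\prod_{i\le I}|W_i|^{-1}$. The indices $i<i_0$ contribute a constant factor to the count. Moreover
\[
\sum_{i:\ T_{j+1}<t_i\le T_j}n_i=T_j-T_{j+1}+O(\delta)R+o(R).
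\]
Multiplying the bounds, we obtain, uniformly in $E$,
\[
-\log\pi\rho(E)\ge\sum_j\eta_j(T_j-T_{j+1})-O(\delta)R-o(R)
=\Bigl(\frac{\Phi(\theta,\eta)}{\lambda'}-O(\delta)-o(1)\Bigr)R .
\]
The mass distribution principle completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Fix $\lambda>\lambda(\omega)$, and take $\mu$ and $(\theta,\eta,\lambda)$ from Lemma~\ref{lem:extract}. Let $\cU$ be a closed convex neighborhood of $\mu$. Let $W\subset\cL_n$ be a $\delta$-block with statistics in $\cU$, and put $N=g(n)+n$.

Take $W_i=W$ for all $i$. Then $(Y,\sigma^N)$ factors onto the full shift $W^\N$. The uniform Bernoulli measure lifts to a $\sigma^N$-ergodic measure $\rho$ on $Y$, which is a concatenation measure. The measure
\[
\nu=\frac1N\sum_{i=0}^{N-1}\sigma^i\rho=\int\cE_N(\omega')\,d\rho(\omega')
\]
is ergodic for $\sigma$. Since $g(n)\le\delta n$, it is within $2\delta$ in total variation of a measure in $\cU$.

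Lemma~\ref{lem:shift} gives $\dim\pi\sigma^i\rho\ge\dim\pi\sigma^N\rho=\dim\pi\rho$ for $0\le i<N$. By Lemma~\ref{lem:concat},
\[
\dim\pi\nu\ge\lambda^{-1}\Phi(\theta,\eta)-C\delta\ge\lambda^{-1}\dim^A_{\log}(\pi\omega)-C\delta .
\]
Letting $\delta\to0$ and shrinking $\cU$ yields $\dim^A_{\log}(\pi\omega)\le\lambda D(\mu)$. Since $\mu\in V(\omega)$ and $\lambda>\lambda(\omega)$ was arbitrary, the theorem follows. \qed

\section{The set-level variational principle}\label{sec:sets}

\subsection{Generic points}

To construct many generic points for $\mu$, we must pass from one approximating measure to the next. A single ball involves several stages of such a construction, with different weights. Convergence of the dimensions alone would therefore not be enough. We arrange that the whole types converge.

\begin{lemma}\label{lem:generic}
For every $\mu\in\cM_+$, the set $G_\mu$ is nonempty and $\dim_H\pi G_\mu\ge D(\mu)$.
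\end{lemma}

\begin{proof}
Choose ergodic measures $\nu_m\in\cM_+$ with $\nu_m\to\mu$ and $\dim\pi\nu_m\to D(\mu)$. The set $\pi G_{\nu_m}$ has full $\pi\nu_m$-measure. By \eqref{eq:pts} there is $\omega^m\in G_{\nu_m}$ with
\[
\dim^A(\pi\omega^m)\ge\dim\pi\nu_m-1/m .
\]
We have $\lambda(\omega^m)=1$ and $V(\omega^m)=\{\nu_m\}$. Lemma~\ref{lem:extract} supplies a type $(\theta^m,\eta^m,1+1/m)$ for this point. Its bounds show that $\theta^m\to\chi=(\chi_j(\mu))_j$ and that the vectors $\eta^m$ are bounded. Pass to a subsequence on which the ordering of the factors is constant and $\eta^m\to\eta$. Then $\Phi(\chi,\eta)\ge D(\mu)$.

For each $m$ choose a $\frac1m$-block $W^m$ of type $(\theta^m,\eta^m,1+1/m)$, with statistics within $1/m$ of $\nu_m$ in a fixed weak$^*$ metric. A set of diameter $2^{-\chi_ln}$ in $V_l$ is covered by $O(2^{d|\chi_l-\theta^m_l|n})$ sets of diameter $2^{-\theta^m_ln}$. It follows that $W^m$ is a $\delta_m$-block of the single type $(\chi,\eta,1)$, where $\delta_m\to0$.

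Form a sequence $(W_i)$ by listing the $W^m$ in order and repeating each finitely many times. Use enough repetitions that $n_i=o(n_0+\dots+n_{i-1})$. In every point of the associated set $Y$, the connecting words have density zero and the statistics of the words $w_i$ tend to $\mu$. Hence $Y\subset G_\mu$. Lemma~\ref{lem:concat} applies for every $\delta>0$, so $\dim_H\pi Y\ge\Phi(\chi,\eta)\ge D(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Regular points have oscillation $1$, so Theorem~\ref{thm:C} and \eqref{eq:pts} give the upper bound. Since $G_\mu\subset\cR(\cK)$ for $\mu\in\cK$, Lemma~\ref{lem:generic} gives the lower bound.
\end{proof}

\subsection{Level sets, attractors and products}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) The set $\cK=\{\mu\in\cM\mid\int\Psi\,d\mu=\alpha\}$ is nonempty and contained in $\cM_+$, and $L(\alpha)=\cR(\cK)$. The limit in the statement is at least $D(\mu)$ for each $\mu\in\cK$, by the definition of $D$. Conversely, choose ergodic measures whose dimensions tend to this limit and whose $\Psi$-integrals tend to $\alpha$. A subsequence converges to some $\mu\in\cK$, and $D(\mu)$ is at least the limit. Now apply Theorem~\ref{thm:A}.

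(ii) Apply Theorem~\ref{thm:A} with $\cK=\cM_+$. This set is open, so the supremum of $D$ over it is $\dim_{\mathrm{dyn}}$.

(iii) The first inequality is immediate. Every limit point of $(S_n\varphi_j(\omega)/n)_j$ is the exponent vector of an invariant measure, so $\lambda(\omega)\le\lambda_*$ for all $\omega$. Theorem~\ref{thm:C} and \eqref{eq:pts} give the second inequality. For a homogeneous self-affine set, the functions $\varphi_j$ of Example~\ref{ex:commuting} are positive constants, so $\lambda_*=1$.

(iv) Let $A$ compute the oracles of both systems. By Theorems~\ref{thm:A} and~\ref{thm:C}, $\dim^A_{\log}$ is at most $\dim_HZ$ on $Z$ and at most $\dim_HZ'$ on $Z'$. The upper bound follows from \eqref{eq:subadd} and \eqref{eq:pts}. The lower bound is the classical product inequality for Hausdorff dimension.
\end{proof}

\section{A dimension gap with constant Lyapunov exponents}\label{sec:gap}

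The maps in Theorem~\ref{thm:D} have a slowly expanding coordinate $x$, a group of intermediate coordinates $y$, and a rapidly expanding coordinate $z$. A digit of $z$ contributes almost nothing to dimension unless it is copied into $y$. We copy it exactly when $x$ lies in a certain open set. This set has small measure for every invariant measure, yet it contains an entire orbit.

\subsection{The construction}

Put $q=d-2$. We choose integers $M\ge1$, $a\ge4$, $m\ge2$ and $c$, in this order, and write
\[
P=a^{(r+1)(M+1)},\qquad b=2mP .
\]
We require $c>\max(b,3m^q)$ and
\begin{equation}\label{eq:parameters}
\frac qM+\frac1{\log a}+\frac{q\log m}{\log c}<\varepsilon,
\qquad
\frac{q\log m}{\log(bP^{M+2})}>q-\varepsilon .
\end{equation}
To achieve this, take $M$ and $a$ large, then $m$ large, and then $c$ large.

For $j\ge0$ consider the binary word
\[
s_j=0^j\,1\,0^{M(j+1)},\qquad\text{of length }\ell_j=(M+1)(j+1).
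\]
The cylinders $[s_j]\subset\{0,1\}^\N$ are disjoint. Let $\mathcal O$ be their union.

\begin{lemma}\label{lem:open}
Every shift-invariant probability measure $\mu$ on $\{0,1\}^\N$ has $\mu(\mathcal O)\le1/M$. There is a sequence $\xi^*$, in which the symbol $1$ has density zero, such that for every $n\ge0$,
\[
\sigma^n\xi^*\in[s_{j(n)}],\qquad j(n)+1\le(M+2)(n+1),\qquad j(n+1)\ge j(n)-1
\]
for suitable integers $j(n)$.
\end{lemma}

\begin{proof}
For each $N$, the sets $\sigma^{-(N-i)}[10^i]$ with $0\le i\le N$ are disjoint. Hence $\sum_i\mu[10^i]\le1$. The terms of this series are nonincreasing, so
\[
\mu(\mathcal O)\le\sum_{j\ge0}\mu[10^{M(j+1)}]\le\frac1M\sum_{i\ge1}\mu[10^i]\le\frac1M .
\]

Let $\xi^*$ have its ones at the positions $p_i=(M+2)^i-1$, $i\ge0$. Given $n$, let $p_i$ be the first such position with $p_i\ge n$, and put $j(n)=p_i-n$. The symbol at $p_i$ is followed by
\[
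(M+1)(p_i+1)-1\ge M(j(n)+1)
\]
zeros, so $\sigma^n\xi^*\in[s_{j(n)}]$. Minimality of $i$ gives $p_i+1\le(M+2)(n+1)$. Finally, the distance to the next $1$ drops by at most one at each step.
\end{proof}

Regard $J=(-\frac1{10},\frac9{10})$ as a subset of $\T$. The maps $f_i(x)=(x+2i)/a$, $i=0,1$, send $J$ to intervals whose closures are disjoint and lie in $J$. Their attractor $X$ is coded by $x(\xi)=\sum_{n\ge0}2\xi_na^{-n-1}$. Let $\beta\colon J\to[0,1]$ be smooth and compactly supported, with $\beta=1$ on $X$. Writing $f_s$ for the composition along a word $s$, define
\[
h=\sum_{j\ge0}a^{-(r+1)\ell_j}\,\beta\circ f_{s_j}^{-1},
\]
where the $j$th term is extended by zero outside $f_{s_j}(J)$. That term has $C^r$ norm $O(a^{-\ell_j})$, so $h\in C^r(\T)$. On $X$ we have
\begin{equation}\label{eq:h}
h(x(\xi))=
\begin{cases}
a^{-(r+1)\ell_j}=P^{-(j+1)},&\xi\in[s_j],\\
0,&\xi\notin\mathcal O.
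\end{cases}
\end{equation}

Let $\mathcal D=\{0,\dots,m-1\}^q$ and fix a bijection $\iota\colon\mathcal D\to\{0,\dots,m^q-1\}$. The intervals $J_v=(J+2\iota(v))/c$, $v\in\mathcal D$, have disjoint closures in $J$. Choose a smooth map $\psi\colon\T\to\R^q$ equal to $v$ on $J_v$. On $\T\times\T^q\times\T$ define
\[
F_\tau(x,y,z)=\bigl(ax,\ by-\tau h(x)\psi(z),\ cz\bigr).
\]
Then $F_\tau\to F_0$ in $C^r$, and $F_\tau$ is expanding for small $\tau$.

For $\xi\in\{0,1\}^\N$ and $\mathbf v=(v_n)\in\mathcal D^\N$, put
\[
\Pi(\xi,\mathbf v)=\Bigl(x(\xi),\ \ \tau\sum_{n\ge0}b^{-n-1}h(x(\sigma^n\xi))\,v_n,\ \ \sum_{n\ge0}2\iota(v_n)c^{-n-1}\Bigr).
\]
Let $\Lambda_\tau$ be the image of $\Pi$. For small $\tau$ it lies in the open set
\[
U=\bigl(f_0(J)\cup f_1(J)\bigr)\times\bigl(-\tfrac1{4b},\tfrac1{4b}\bigr)^q\times\bigcup_vJ_v ,
\]
which we identify with a subset of $\R^d$.

\subsection{Proof of Theorem~\ref{thm:D}}

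\emph{(i) The dynamics.} The first and last coordinates of $\Pi(\xi,\mathbf v)$ determine $\xi$ and $\mathbf v$. Direct substitution gives $F_\tau\circ\Pi=\Pi\circ\sigma$. So $\Pi$ is a conjugacy with a full shift.

Suppose that a forward orbit stays in $U$. Its $x$ and $z$ coordinates are coded by some $\xi$ and $\mathbf v$. For small $\tau$, its $y$ coordinates satisfy
\[
y_{n+1}=by_n-\tau h(x(\sigma^n\xi))v_n
\]
in $\R^q$, with no reduction modulo $1$. The series in $\Pi$ gives the only bounded solution. Thus $\Lambda_\tau$ is locally maximal.

On $\Lambda_\tau$ we have $\psi'=0$, so
\[
DF_\tau=\begin{pmatrix}a&0&0\\-\tau h'\psi&bI_q&0\\0&0&c\end{pmatrix},\qquad a<b<c .
\]
The $y$-space and the $z$-axis are invariant, with expansion factors $b$ and $c$. At $\Pi(\xi,\mathbf v)$ consider the vector
\[
\Bigl(1,\ \tau\sum_{n\ge0}a^nb^{-n-1}h'(x(\sigma^n\xi))\,v_n,\ 0\Bigr).
\]
This is a continuous vector field, and $DF_\tau$ maps it to $a$ times itself. We obtain the dominated splitting, and the exponents are $\log a$, $\log b$ and $\log c$ everywhere.

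\medskip
\emph{(ii) Invariant measures.} Let $Z$ be the set of points $\Pi(\xi,\mathbf v)$ with
\[
\limsup_{N\to\infty}\frac1N\#\{n<N\mid\sigma^n\xi\in\mathcal O\}\le\frac1M .
\]
By Lemma~\ref{lem:open}, the ergodic theorem and the ergodic decomposition, $Z$ has full measure for every invariant measure on $\Lambda_\tau$.

Let the oracle $A$ encode $\tau$. Fix a point of $Z$ and a large $R$, and put $N_s=\lceil R/\log s\rceil$ for $s\in\{a,b,c\}$. Call $n<N_b$ \emph{visible} if some $s_j$ occurs at position $n$ of $\xi$ and lies entirely inside $\xi{\restriction}N_a$. We describe the point by listing
\[
\xi{\restriction}N_a,\qquad\mathbf v{\restriction}N_c,\qquad(v_n)_{n\text{ visible}} .
\]
The first two items determine $x$ and $z$ to within $O(2^{-R})$. The first also determines which times are visible, and the values $h(x(\sigma^n\xi))$ at those times. So the description determines the visible terms of the series for $y$.

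The terms with $n\ge N_b$ sum to $O(2^{-R})$. If $n<N_b$ is not visible, then either $\sigma^n\xi\notin\mathcal O$, or $\sigma^n\xi\in[s_j]$ with $\ell_j>N_a-n$. In both cases \eqref{eq:h} gives $h(x(\sigma^n\xi))\le a^{n-N_a}$. These terms sum to
\[
O\Bigl(a^{-N_a}\sum_{n\ge0}(a/b)^n\Bigr)=O(2^{-R}).
\]
Hence the description locates the point to within $O(2^{-R})$.

There are at most $N_b/M+o(R)$ visible times, so the description uses at most
\[
N_a+\Bigl(N_c+\frac{N_b}M\Bigr)q\log m+o(R)
\]
bits. Since $m<b$, \eqref{eq:pts} and \eqref{eq:parameters} give
\[
\dim_PZ\le\frac1{\log a}+\frac{q\log m}{\log c}+\frac qM<\varepsilon .
\]

\emph{(iii) Generic points.} Let $\rho$ be the uniform Bernoulli measure on $\mathcal D^\N$, and take $\xi^*$ from Lemma~\ref{lem:open}. Ones have density zero in $\xi^*$. So for $\rho$-almost every $\mathbf v$, the pair $(\xi^*,\mathbf v)$ is generic for the Bernoulli measure $\delta_{0^\infty}\times\rho$.

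By \eqref{eq:h}, the $y$ coordinate of $\Pi(\xi^*,\mathbf v)$ is
\[
y(\mathbf v)=\sum_{n\ge0}\kappa_nv_n,\qquad\kappa_n=\tau b^{-n-1}P^{-(j(n)+1)} .
\]
The bounds on $j(n)$ in Lemma~\ref{lem:open} give
\[
\kappa_{n+1}\le\frac Pb\kappa_n=\frac{\kappa_n}{2m},
\qquad
\kappa_n\ge\tau B^{-(n+1)},\quad\text{where }B=bP^{M+2}.
\]
If $\mathbf v$ and $\mathbf v'$ first differ at position $n$, then
\[
|y(\mathbf v)-y(\mathbf v')|_\infty\ge\kappa_n-(m-1)\sum_{i>n}\kappa_i\ge\kappa_n\Bigl(1-\frac{m-1}{2m-1}\Bigr)\ge\frac{\kappa_n}2 .
\]
Therefore the preimage under $y$ of a set of diameter less than $\frac\tau2B^{-(n+1)}$ lies in a single cylinder of length $n+1$. That cylinder has $\rho$-measure $m^{-q(n+1)}$. By the mass distribution principle, the image under $y$ of any set of full $\rho$-measure has Hausdorff dimension at least $q\log m/\log B$. This exceeds $q-\varepsilon=d-2-\varepsilon$ by \eqref{eq:parameters}. Projection to the $y$ coordinates does not increase dimension, so (iii) follows. \qed

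\end{document}
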